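\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\nn}{\nonumber\\}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\bz}{{\bar z}}
\newcommand{\bpsi}{{\bar\psi}}
\newcommand{\bal}{{\bar\alpha}}
\newcommand{\bbe}{{\bar\beta}}
\newcommand{\bsi}{{\bar\sigma}}
\newcommand{\bmu}{{\bar\mu}}
\newcommand{\bna}{{\bar\nabla}}
\newcommand{\bpa}{{\bar\partial}}
\newcommand{\bio}{{\bar\iota}}
\newcommand{\bP}{{\bar P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\large\bf $N=4$, $6$ and $8$ supersymmetric mechanics with nonlinear chirality:\\ the complete list in two dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
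\end{center}

\begin{abstract}
We find all mechanical systems on a surface with $N\geq4$ supercharges that are linear in the momenta and at most cubic in $N$ fermions. A nonlinear chirality constraint always follows from the superalgebra. For $N=4$ there is nothing beyond the known mechanics of the nonlinear chiral supermultiplet. For $N=6$ we obtain a new family depending on four holomorphic functions. For $N=8$ we obtain a new family whose metric is the difference of two spherical metrics. It contains the round sphere, and the two known $N=8$ geometries are its limits. For $N>8$ the particle is free, and a magnetic field is possible only for $N\leq6$. All these systems are quantized. The new $N=8$ family acquires an unavoidable central charge of order $\hbar^2$, and the others have no anomaly.
\end{abstract}

\subsubsection*{Introduction.}
Extended supersymmetry in one dimension admits constructions with no known counterpart in field theory. One of them is the $N=4$ nonlinear chiral supermultiplet (NCS) of \cite{ikl}. Its general action was worked out in \cite{bbkno}, and it was noticed in \cite{bn} that the model may depend on an arbitrary holomorphic function $\lambda$. The constraint then reads
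\be\label{ncs}
D_i\cZ=-\lambda(\cZ)\,\overline D_i\cZ .
\ee
The particle moves on a surface with any metric $g\,dzd\bz$, in the magnetic field and the potential
\be\label{BV}
B=\frac{\bar\lambda'F'+\lambda'\bar F'}{(1+|\lambda|^2)^2g},\qquad V=\frac{|F'|^2}{(1+|\lambda|^2)^2g},
\ee
with holomorphic $F$. The Landau problem on the sphere is a special case. Evidence that no other $N=4$ multiplet of this type exists was given in \cite{di}.

For $N=8$, two kinds of systems with two bosons and eight fermions are known. One lives on special K\"ahler surfaces \cite{bkn,bksh,kns}. The other is the nonlinear model of \cite{bbks}, whose metric obeys
\be\label{old}
\partial\bpa\left[(1+z\bz)^2g\right]=-2g .
\ee
The geometric meaning of \p{old} was left open in \cite{bbks}, and no magnetic field could be introduced there. Later papers coupled chiral multiplets to a magnetic field by adding isospin variables \cite{bkks}, or by deforming the superalgebra to $su(2|1)$ or $su(4|1)$ \cite{inss}. A superfield which is nonlinear chiral for four supersymmetries and chiral for four others occurs in the three-dimensional model of \cite{bksu}.

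Our starting point is a Hamiltonian reading of \p{ncs}: the coordinate $z$ is annihilated by half of the supercharges, and this half varies from point to point. It turns out that the superalgebra itself enforces this property, for every $N$. There is then no need to guess constraints, and the algebra can be solved completely.

In this paper we do this for $N\geq4$ real supercharges, linear in the momenta and at most cubic in $N$ real fermions. We allow constant central charges $Z$. For a holomorphic function $\lambda$, denote the pull-back of the spherical metric by
$$\rho(\lambda)=\frac{|\lambda'|^2}{(1+|\lambda|^2)^2}.$$
We prove that $N$ is even and that locally the following systems, and no others, exist. The list is the same in the classical and in the quantum theory.
\begin{itemize}
\item $N=4$. The NCS mechanics \p{BV}, with $Z=0$.
\item $N=6$. Either $B=V=Z=0$ and
\be\label{g6}
g=\left(|f_0|^2+|f_1|^2+|f_2|^2+|f_3|^2\right)^{-2}
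\ee
with arbitrary holomorphic $f_r$ having no common zero, or a system \p{BV} with constant $V>0$, extended by two fermions. In the second case $Z\neq0$.
\item $N=8$. Here $B=0$. The metric is special K\"ahler, or of the type \p{old}, or
\be\label{g8}
g=\frac1\kappa\left[\rho(\lambda_1)-\rho(\lambda_2)\right],\qquad\kappa={\rm const}>0,
\ee
with arbitrary holomorphic $\lambda_1,\lambda_2$, wherever $g>0$. In the case \p{g8} the potential has one real coupling $m$. The supercharges split into two quartets, whose Hamiltonians differ by the constant $\kappa(m^2+\hbar^2/4)$.
\item $N\geq10$. The free particle on a flat surface.
\end{itemize}
To our knowledge the $N=6$ systems, the family \p{g8}, the anomaly and the completeness of the list are new.

\subsubsection*{Hamiltonian formulation.}
Let $\Sigma$ be a connected oriented surface. We look for real supercharges with smooth coefficients,
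\be\label{ans}
Q_I=E^\mu_{IA}\chi^Ap_\mu+U_{IA}\chi^A+iC_{IABC}\chi^A\chi^B\chi^C,\qquad I,A=1,\dots,N,
\ee
such that\footnote{Classical brackets are normalized as the limits of (anti)commutators divided by $\hbar$. The conjugation $\dagger$ reverses the order of factors. Fermionic derivatives are left ones.}
\be\label{alg}
\{Q_I,Q_J\}=2\delta_{IJ}H+2Z_{IJ},\qquad H=g^{-1}p_zp_\bz+\dots,
\ee
with $g>0$ and a constant traceless $Z$. For $Q=u^IQ_I$ with constant $u\in\mathbb C^N$, this means
$$Q^2\equiv\tfrac12\{Q,Q\}=(u\cdot u)H+Z(u,u).$$

Consider first the terms quadratic in the momenta. In an oriented orthonormal frame they say that $E^1$ and $E^2$ are orthogonal matrices, up to a common factor, and that $E^1(E^2)^T$ is antisymmetric. In particular, fewer than $N$ fermions would not suffice. The last matrix defines a complex structure $J(z,\bz)$ on $\mathbb R^N$, so $N=2n$. On one of its eigenspaces, $L\subset\mathbb C^N$, the coefficient of $p_z$ vanishes:
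\be\label{chir}
\{Q(u),z\}=0\qquad\mbox{for }u\in L .
\ee

Let $x_a$ and $y^a$, $a=1,\dots,n$, be the components of $u$ in $\bar L\simeq L^*$ and in $L$. We use a unitary frame and normalize them by $u\cdot u=x_ay^a\equiv(xy)$. Conjugation exchanges $x$ and $y$. Then
\be\label{Q0}
Q=\alpha P-\bal\bP+C,\qquad\alpha=x_a\psi^a,\quad\bal=y^a\bpsi_a,\quad\{\psi^a,\bpsi_c\}=\delta^a_c,
\ee
where $C$ contains no momenta. The fermions $\psi$ take values in $L\otimes T$, with $T$ the holomorphic tangent bundle.

The derivatives $\nabla,\bna$ are taken along $g^{-1/2}\partial$ and $g^{-1/2}\bpa$. They contain the Levi-Civita connection and the connection induced on $L$ by orthogonal projection. The corresponding covariant momenta, multiplied by $i$, are $P$ and $\bP=-P^\dagger$. They also include a $U(1)$ potential. Thus $\{P,\cdot\}=\nabla$ on functions of the coordinates and fermions, and $\{P,\bP\}\equiv\cR$ is the curvature. Any other choice of connections would only change $C$.

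We write $\partial_a=\partial/\partial\psi^a$, $\bpa^a=\partial/\partial\bpsi_a$, $\iota=y^a\partial_a$ and $\bio=x_a\bpa^a$. The Leibniz rule gives
\bea\label{QQ}
Q^2&=&-(xy)P\bP+(\alpha\nabla\alpha-\bal\bna\alpha+\bio C)P+(\bal\bna\bal-\alpha\nabla\bal-\iota C)\bP\nn
&&+\,\alpha\nabla C-\bal\bna C+\tfrac12\{C,C\}-\alpha\bal\cR .
\eea
Since $u$ is constant, the derivatives of $x$ are linear in $y$, and vice versa. The only term in the coefficient of $P$ that is quadratic in $y$ is $\bal\bna\alpha$, so it must vanish. Hence
\be\label{hol}
\bna x=\nabla y=0,\qquad\nabla x_c=y^a\beta_{ac},\qquad\bna y^c=x_a\bbe^{ac},
\ee
and $\beta$ is antisymmetric because $(xy)$ is constant. The first equations say that $L$ depends holomorphically on $z$. So \p{chir} is a nonlinear chirality constraint, defined by a holomorphic curve in $SO(2n)/U(n)$.

Commuting the derivatives on $x$, we find $\bna\beta=0$ and $[\nabla,\bna]x=Mx$, where $M_c{}^d=\beta_{ac}\bbe^{ad}$. On $T^*$ the same commutator acts as $-k$, with $k=-g^{-1}\partial\bpa\log g$. Introduce
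\bea
&&\nu_a=\psi^a\bpsi_a\ \ (\mbox{no sum}),\qquad\nu=\sum_a\nu_a,\qquad b=\tfrac12\beta_{ac}\psi^a\psi^c,\nn
&&\sigma=\iota b,\qquad\mu=\psi Mx,\qquad\cM=\psi M\bpsi,\nonumber
\eea
and let a bar denote $\dagger$. Then
\be\label{rel}
\nabla\alpha=\sigma,\qquad\bna\sigma=\{\bsi,b\}=-\mu,\qquad\cR=\cM-k\nu+B,
\ee
where $B$ is the magnetic field.

Next we determine $C=A+A^\dagger$, with $A=y^cA_c$. Let $\approx$ mean equality up to $(xy)$ times an expression independent of $u$. The terms of \p{QQ} linear in the momenta require
$$\iota A=0,\qquad\bio A+\alpha\sigma\approx0 .$$
One solution is $A_0=\iota(\nu b)=\nu\sigma+\bal b$, for which $\bio A_0+\alpha\sigma=(xy)b$. The difference $A'=A-A_0$ obeys $\bpa^aA'_c=\delta^a_cY$. For $c\neq a$ we get $\bpa^aY=\bpa^a\bpa^cA'_c=0$ (no sum). Hence $Y=Y(\psi)$ and $A'=\bal Y+A''(\psi)$.

Now $\iota A'=0$ gives $\iota Y=0$ and $\iota A''=0$. So $Y$ contains no fermions and is absorbed into the $U(1)$ potential, while $A''=\iota X(\psi)$. Therefore the supercharges necessarily have the form
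\be\label{Q}
Q=\alpha P-\bal\bP+\iota\Psi+(\iota\Psi)^\dagger,\qquad\Psi=\nu b+X,\quad X=\Phi+W .
\ee
Here $\Phi$ is quartic in $\psi$, $W=\frac12w_{ac}\psi^a\psi^c$, and neither contains $\bpsi$. The coefficients of $b$ and $W$ take values in $\Lambda^2L^*\otimes T^*$, and those of $\Phi$ in $\Lambda^4L^*\otimes(T^*)^3$.

\subsubsection*{Components formulation.}
It remains to examine the second line of \p{QQ}. We have $\nabla A=\iota\nabla\Psi$, $\bna A=\iota\bna X+\{\bsi,\Psi\}$ and
\be\label{dA}
\bpa^aA=\sigma\psi^a+y^ab,\qquad\partial_aA=\bpsi_a\sigma+\nu\,\partial_a\sigma-\bal\,\partial_ab+\partial_a\iota X .
\ee
The part quadratic in $y$ is
$$-\bal\iota\bna X+(\bpa^aA)(\partial_aA)=-\bal\iota(\bna X+b^2)+\sigma\iota(3\Phi+W).$$
It vanishes if and only if
\be\label{yy}
\bna\Phi=-b^2,\qquad\bna W=0,\qquad\sigma\iota\Phi=0,\qquad\sigma\iota W=0 .
\ee
The last equation says that $y^aw_{ac}$ is parallel to $y^a\beta_{ac}$ for every $y$. A nonzero $\beta$ has rank at least two, so this means that $W$ is proportional to $b$ wherever $b\neq0$.

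The part quadratic in $x$ is the conjugate one. The mixed part is
$$\left[\alpha\iota\nabla\Psi-\bal\{\bsi,\Psi\}+{\rm h.c.}\right]+(\partial_aA)(\partial_aA)^\dagger+(\bpa^aA)(\bpa^aA)^\dagger-\alpha\bal\cR .$$
To expand it, note that $\{\bsi,\nu b\}=\bsi b-\nu\mu$. By \p{dA}, the two products at $X=0$ add up to
$$\alpha\sigma\bar b-b\bal\bsi-2\nu\sigma\bsi+\nu(\bmu\alpha+\bal\mu)+\nu^2(yMx)-\alpha\bal\cM+(xy)b\bar b .$$
Sorting the terms by their degrees in $\psi$ and $\bpsi$, we obtain five conditions and their conjugates:
\bea
\alpha\iota\nabla\Phi&\approx&0,\label{e40}\\
\alpha\iota(\nu\nabla b)+\Gamma(\Phi)&\approx&0,\label{e31}\\
S+k\alpha\bal\nu+(\partial_a\iota\Phi)(\partial_a\iota\Phi)^\dagger&\approx&0,\label{e22}\\
\alpha\iota\nabla W+(\partial_a\iota\Phi)(\partial_a\iota W)^\dagger&\approx&0,\label{e20}\\
\Gamma(W)+\Gamma(W)^\dagger-B\alpha\bal&\approx&0.\label{e11}
\eea
Here, for $X$ of degree $d$ in $\psi$,
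\bea
S&=&2\alpha\sigma\bar b-2b\bal\bsi-2\nu\sigma\bsi+2\nu(\bmu\alpha+\bal\mu)+\nu^2(yMx)-2\alpha\bal\cM,\nn
\Gamma(X)&=&-\bal\{\bsi,X\}+(d-1)\bsi\iota X+\nu\{\bsi,\iota X\}+\alpha\,\bbe^{ac}\bpsi_c\,\partial_a\iota X .\nonumber
\eea
In particular,
\be\label{Gb}
\Gamma(b)=\bal\mu+\bmu\alpha+\bsi\sigma+\nu(yMx)=\Gamma(b)^\dagger .
\ee

There is also one term without fermions,
\be\label{s0}
s(u)=(\partial_a\iota W)(\partial_a\iota W)^\dagger=(y\,ww^\dagger x).
\ee
It imposes no condition.\footnote{A similar argument is known for the generating Dirac operators of Courant algebroids \cite{ax}.} Indeed, suppose that the other equations hold. For null $u$ we then have $Q^2=s(u)$, and the identity $\{Q,Q^2\}=0$ gives $\alpha\nabla s=\bal\bna s$. So $s(u)$ is constant on $\Sigma$ for generic null $u$, and hence for all null $u$. The traceless part of the quadratic form $s$ is therefore constant. It is the central charge $Z$, and the trace part is the potential. Thus \p{yy}--\p{e11} are necessary and sufficient for \p{alg}.

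At any given point a unitary change of frame brings $b$ to the normal form
$$b=\beta_1\varepsilon_1+\beta_2\varepsilon_2+\dots,\qquad\varepsilon_1=\psi^1\psi^2,\quad\varepsilon_2=\psi^3\psi^4,\ \dots$$
with real coefficients. Then $M$ is diagonal, with entries $M_a$. We denote by $a'$ the partner of $a$ in its pair, if there is one. The notation $(a,c)$ means that $x$ and $y$ are the $a$-th and $c$-th unit vectors. For $n=4$, substitution gives
\bea
S(1,2)&=&-2(\beta_1^2+\beta_2^2)\,\psi^1\bpsi_2(\nu_3+\nu_4),\nn
S(1,3)&=&-2(\beta_1^2+\beta_2^2)\,\psi^1\bpsi_3(\nu_2+\nu_4),\nn
S(1,1)&=&-2(\beta_1^2+\beta_2^2)\,\nu_1\nu+2\tilde b\tilde b^\dagger,\qquad\tilde b=\bbe_2\varepsilon_1+\bbe_1\varepsilon_2 .\nonumber
\eea
The other components follow by rotating inside the pairs and by exchanging the pairs. For $\Phi=\varphi\,\varepsilon_1\varepsilon_2$, the last term of \p{e22} equals $|\varphi|^2\left[\frac12(xy)\nu^2-\alpha\bal\nu\right]$. Altogether, the left-hand side of \p{e22} is
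\be\label{id22}
(k-\tr M-|\varphi|^2)\,\alpha\bal\nu+(xy)\left(2\tilde b\tilde b^\dagger+\tfrac12|\varphi|^2\nu^2\right).
\ee
The cases $n=2,3$ follow by deleting the extra fermions and putting $\varphi=\tilde b=0$. For $n=2$ one has $\alpha\bal\nu=(xy)\nu_1\nu_2$, whereas $\alpha\bal\nu\not\approx0$ for $n\geq3$. Therefore \p{e22} is empty for $n=2$, and for $n=3,4$ it is equivalent to
\be\label{curv}
k=\tr M+|\varphi|^2 .
\ee
We shall also use the following fact. If $X(\psi)$ is homogeneous of positive degree, then $\alpha\iota X=(xy)X$ when this degree is $n$, and $\alpha\iota X\approx0$ forces $X=0$ when it is smaller.

\subsubsection*{$N=4$ and $N=6$ mechanics.}
For $n\leq3$ we have $\Phi=0$ and $b^2=0$. Equation \p{e31} holds identically, because $\nu\nabla b$ vanishes for $n=2$ and has top degree in $\psi$ for $n=3$. By \p{yy} we may take $b=\beta\varepsilon_1$ and $W=w\varepsilon_1$ at each point. Since $\Gamma(W)$ is linear in $w$ and in $\bbe$, formula \p{Gb} gives
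$$\Gamma(W)=w\bbe\left[(xy)\nu_3-\alpha\bal\right].$$
So \p{e11} determines the magnetic field:
\be\label{B}
B=-(w\bbe+\bar w\beta).
\ee

For $n=2$ equation \p{e20} is also empty, and only $\bna W=0$ is left. Let $e_1,e_2,\bar e_1,\bar e_2$ be a constant null unitary basis of $\mathbb C^4$. Then $L$ is spanned by $e_1+\lambda\bar e_2$ and $e_2-\lambda\bar e_1$, with $\lambda$ holomorphic. In this frame $\beta=\lambda'$, up to a sign that can be absorbed into $\lambda$, and $w=-F'$ with $F$ holomorphic. Passing to the unitary frame divides both by $g^{1/2}(1+|\lambda|^2)$. In particular,
\be\label{rho}
|\beta|^2=\rho(\lambda)/g .
\ee
Now \p{B} and \p{s0} turn into \p{BV}, with $Z=0$, and
$$H=-(P+\bar b)(\bP-b)+(k-2|\beta|^2)\nu_1\nu_2+\nabla W+\bna\bar W+V .$$
The supercharges \p{Q} are fixed by $g$, $\lambda$ and $F$. Hence the models of \cite{bbkno,bn} are the only $N=4$ ones.

For $n=3$, locally $L$ is the graph of a holomorphic antisymmetric $3\times3$ matrix $\Lambda$ with entries $\lambda_1,\lambda_2,\lambda_3$. This is a curve in $SO(6)/U(3)=\mathbb{CP}^3$. The curvature of $\det L^*$ is
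$$g\,\tr M=\partial\bpa\log\det(1+\Lambda^\dagger\Lambda)=2\,\partial\bpa\log\Big(1+\sum_r|\lambda_r|^2\Big).$$
So \p{curv} says that $\log g+2\log(1+\sum_r|\lambda_r|^2)$ is harmonic. Writing it as $-4\log|f_0|$ and putting $f_r=f_0\lambda_r$, we arrive at \p{g6}. If $W=0$, then $B=Z=0$ and no condition is left. Thus \p{Q} with $\Psi=\nu b$ generates the $N=6$ Poincar\'e superalgebra, with
$$H=-(P+\bar b)(\bP-b)+\nu(\nabla b+\bna\bar b).$$

If $W\neq0$, then $W$ is covariantly constant by \p{yy} and \p{e20}. So $|w|^2=V>0$ is constant, and so is the quadratic form \p{s0}. Its eigenspaces split $\mathbb R^6$ into fixed $J$-invariant subspaces $\mathbb R^4\oplus\mathbb R^2$. On the first of them we have the $N=4$ data $\lambda,F$, and $B$ and $V$ are given by \p{BV}.

Conversely, take any system \p{BV} with constant $V>0$. The holomorphic section $w$ has constant norm, so it is covariantly constant. Its curvature $2|\beta|^2-k$ then vanishes, which is \p{curv}. Hence every such system extends to $N=6$. The two new supercharges square to the Hamiltonian of the first four minus $V$.

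\subsubsection*{$N=8$ mechanics.}
For $n=4$, equation \p{e40} and the condition $\sigma\iota\Phi=0$ hold identically. Put $\Delta_w=\frac12\bar w^{ac}\partial_c\partial_a$, and define $\Delta_\beta$ likewise, so that $\Delta_\beta\Phi=\varphi\tilde b$. Since $\Phi$ has top degree,
$$\psi^a\partial_c\Phi=\delta^a_c\Phi,\qquad\psi^a\partial_c\partial_d\Phi=(\delta^a_c\partial_d-\delta^a_d\partial_c)\Phi .$$
These relations give
\bea
\Gamma(\Phi)&=&\bsi\iota\Phi-(xy)\nu\Delta_\beta\Phi\;=\;\left[\alpha\iota-2(xy)\right](\nu\Delta_\beta\Phi),\nn
(\partial_a\iota\Phi)(\partial_a\iota W)^\dagger&=&\left[(xy)-\alpha\iota\right]\Delta_w\Phi .\nonumber
\eea
For a bilinear $X=\frac12X_{cl}\psi^c\psi^l$, the $(a,c)$ component of $\alpha\iota(\nu X)$ contains $X_{cl}\psi^a\psi^l\nu_j$, where $a,c,j,l$ are distinct. So $\alpha\iota(\nu X)\approx0$ only for $X=0$. Therefore \p{e31} and \p{e20} are equivalent to
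\be\label{flow}
\nabla b=-\Delta_\beta\Phi,\qquad\nabla W=\Delta_w\Phi .
\ee
Together with $\bna b=0$, the first equation is a homogeneous real-linear system for $b$. Hence $b$ vanishes either everywhere or nowhere.

If $b=0$, then $L$ is constant, and \p{e11} gives $B=0$. The equations $\bna\varphi=0$ and $k=|\varphi|^2$ define rigid special K\"ahler geometry, in which locally $g={\cal F}''+\bar{\cal F}''$ with holomorphic ${\cal F}$ \cite{bkn,freed}. The linear system $\bna W=0$, $\nabla W=\Delta_w\Phi$ is integrable because $k=|\varphi|^2$. Its solutions give the potential terms of these models; compare \cite{bksh,kns}.

Let now $b\neq0$. In the normal frame, \p{flow} gives $\nabla M=-\varphi\bbe_1\bbe_2\cdot{\bf 1}$. So the traceless part $M_0$ of $M$ is covariantly constant, and
\be\label{kap}
|\beta_1|^2-|\beta_2|^2=\kappa={\rm const},
\ee
where we may assume $\kappa\geq0$. We claim that $\mathbb R^8$ splits into two fixed $J$-invariant copies of $\mathbb R^4$.

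For $\kappa>0$, consider the quadratic form $(yM_0x)$. Its derivative is proportional to $yM_0\beta y$, which vanishes because $M_0\beta$ is antisymmetric. So this form is constant, and its eigenspaces give the splitting.

For $\kappa=0$, the tensor $\beta$ is proportional to a unitary matrix, and $\nabla\beta\propto\beta$. Consider three two-forms on $\mathbb C^8$: the form of $J$, the form $\beta_{ac}y_1^ay_2^c$, and its conjugate. By \p{hol} their span is closed under differentiation, so it is constant. It is spanned by three anticommuting complex structures, that is, it is a fixed quaternionic structure containing $J$. We then split $\mathbb R^8=\mathbb H\oplus\mathbb H$.

In both cases $L$ is described by two holomorphic functions $\lambda_1,\lambda_2$, which coincide for $\kappa=0$. In adapted frames $b=\beta_1\varepsilon_1+\beta_2\varepsilon_2$ holds identically, and the equations not involving $W$ are
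\bea
&&\nabla\beta_1=-\varphi\bbe_2,\qquad\nabla\beta_2=-\varphi\bbe_1,\label{n8a}\\
&&\xi\equiv\bna\varphi+2\beta_1\beta_2=0,\qquad\eta\equiv k-2|\beta_1|^2-2|\beta_2|^2-|\varphi|^2=0 .\label{n8b}
\eea
The commutator $[\nabla,\bna]$ acts on $\beta_j$ as $2|\beta_j|^2-k$. Evaluating it by means of \p{n8a}, we get the identities
\be\label{ric}
\bbe_2\,\xi=-\beta_1\eta,\qquad\bbe_1\,\xi=-\beta_2\eta .
\ee

For $\kappa>0$, equations \p{kap} and \p{rho} give the metric \p{g8}. Conversely, take any $\lambda_1,\lambda_2$ and define $g$ by \p{g8}. Then \p{kap} holds and $\beta_1\neq0$, so we can put
\be\label{phi}
\varphi=-\nabla\beta_2/\bbe_1 .
\ee
The derivative of \p{kap} gives the other equation in \p{n8a}. The identities \p{ric} now imply $\kappa\eta=0$, whence $\eta=\xi=0$. Thus all the equations are satisfied, for arbitrary $\lambda_1$ and $\lambda_2$.

For $\kappa=0$, put $\lambda_1=\lambda_2=\lambda$ and $g=\gamma\rho(\lambda)$, so that $|\beta_j|^2=1/\gamma$. Again \p{n8a} determines $\varphi$, and $|\varphi|^2=|\nabla\log\gamma|^2$. By \p{ric}, only $\eta=0$ has to be imposed. The Liouville equation $\partial\bpa\log\rho=-2\rho$ gives $k=2/\gamma-\nabla\bna\log\gamma$, and so $\eta=0$ becomes
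\be\label{jac}
\partial\bpa\gamma+2\rho(\lambda)\gamma=0 .
\ee
In the coordinate $z=\lambda$ this is exactly \p{old}. It is also the linearized Liouville equation. So the metric of \cite{bbks} is the difference of two infinitely close spherical metrics, the limit $\kappa\to0$ of \p{g8}. The other limit, $\lambda_{1,2}=\sqrt{\kappa/2}\,({\cal F}'\pm z)$ with $\kappa\to0$, gives the special K\"ahler metric.

Finally, for $b\neq0$ we have $W=hb$ with $h$ holomorphic. Insert \p{Gb} into \p{e11}, and take the coefficient of $\psi^a\bpsi_c$ in the components $(a,c)=(1,2)$, $(3,4)$ and $(1,3)$. This gives
$$-B=(h+\bar h)|\beta_1|^2=(h+\bar h)|\beta_2|^2=(h+\bar h)\left(|\beta_1|^2+|\beta_2|^2\right).$$
Hence $B=0$, and $h=im$ with a real constant $m$. This $W$ satisfies \p{e11} and \p{flow}. So the absence of a magnetic field in \cite{bbks} is unavoidable.

The supercharges are given by \p{Q} with $\Psi=(\nu+im)b+\varphi\varepsilon_1\varepsilon_2$. The Hamiltonian is
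\bea
H&=&-(P+\bar b)(\bP-b)+2\tilde b\tilde b^\dagger+\tfrac12|\varphi|^2\nu^2+\tfrac14m^2\tr M\nn
&&+\left[\nabla\Phi+(2\nu+im)\nabla b+{\rm h.c.}\right],\label{H8}
\eea
and $Z(u,u)=m^2(yM_0x)$. For $m=0$ every metric \p{g8} therefore carries the classical $N=8$ Poincar\'e superalgebra without central charge.

\subsubsection*{More than eight supercharges.}
Let $n\geq5$. Then \p{e40} gives $\nabla\Phi=0$. We work in the normal frame, and denote by $\Phi_{adjl}$ the coefficient of $\psi^a\psi^d\psi^j\psi^l$ in $\Phi$.

First we show that $\nabla\beta=0$. Fix $c\neq l$ and put $t_a=\sum_d\bbe^{ad}\Phi_{adcl}$, with no sum over $a$. For distinct $a,c,j,l$, the coefficient of $\psi^a\psi^l\nu_j$ in the $(a,c)$ component of \p{e31} gives
$$\nabla\beta_{cl}=t_a+t_j-3\bbe^{aj}\Phi_{ajcl}.$$
Suppose that $t_a\neq0$. Then $a'\neq c,l$ and $t_{a'}=t_a$, so the choice $j=a'$ gives $\nabla\beta_{cl}=-t_a$. Taking a fifth index $j\neq a,a',c,l$, we get $t_j=-2t_a\neq0$. The same reasoning applied to $t_j$ gives $\nabla\beta_{cl}=-t_j=2t_a$, a contradiction. So all $t_a$ vanish, and $\nabla\beta=0$.

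Next, the coefficient of $\nu_j\nu_l$ in the $(a,a)$ component of \p{e22} must not depend on $a$. Comparing $a=j$ with $a\neq j,l$, we find
\be\label{diag}
k-2M_j-2M_l(1-\delta_{lj'})=2M_a(1-\delta_{a'j}-\delta_{a'l})+\sum_d|\Phi_{adjl}|^2 .
\ee
Thus $k\geq2M_j$ for all $j$, and $\Phi=0$ wherever $k=0$. On the other hand, $[\nabla,\bna]\Phi=-\nabla(b^2)=0$, that is,
$$(M_a+M_d+M_j+M_l-3k)\,\Phi_{adjl}=0 .$$
The bracket is at most $-k$, so $\Phi=0$ also wherever $k>0$.

Now \p{yy} gives $b^2=0$, so $\beta$ has rank at most two. We can therefore choose $a,j,l$ in its kernel, and \p{diag} gives $k=0$. Hence $M=0$. Then $B=0$ by \p{e11}, and $W$ is constant by \p{yy} and \p{e20}. This is the free particle.

\subsubsection*{Quantization.}
Now let the $\chi^A$ generate a Clifford algebra, and let the $Q_I$ be Hermitian operators of the form \p{ans}. We use Weyl ordering, as proposed in \cite{smilga}. This involves no loss of generality: other orderings add terms linear in $\chi$, and such terms were kept arbitrary. We put $\hbar=1$ in the intermediate steps.

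The leading terms of $Q^2$, with $\nabla$ counted as two fermions, are given by the classical bracket. So \p{hol} and the form of the cubic part of $C$ hold as before, and
$$Q=D+C,\qquad D=\alpha\nabla-\bal\bna+\tfrac12(\sigma-\bsi).$$
We compare $Q^2$ with the operator obtained from \p{QQ} by Weyl ordering the fermions and substituting
$$P\bP\to\tfrac12(\nabla\bna+\bna\nabla),\qquad YP\to Y\nabla+\tfrac12(\nabla Y),\qquad Y\bP\to Y\bna+\tfrac12(\bna Y).$$
In Wick's theorem each contraction carries a factor $\frac12$.

The anticommutator of $D$ with $C$ has no extra terms, because an anticommutator with a single fermion equals the classical bracket. By \p{rel}, the extra terms in $D^2$ are the following:
\begin{itemize}
\item $-\frac12(\bal\mu+\alpha\bmu)-\frac14(yMx)+\frac14k(xy)$, from the single and double contractions of $-\alpha\bal$ with $[\nabla,\bna]=\cR$;
\item $\frac12(\bal\mu+\alpha\bmu)+\frac12(yMx)$, from the derivatives acting on $\frac12(\sigma-\bsi)$;
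\item $-\frac14(yMx)$, from $\frac14(\sigma-\bsi)^2$.
\end{itemize}
Their sum is $\frac14k(xy)$.

In $C^2$ the only extra term is the triple contraction. It equals $\frac14|A_0+\iota\Phi|^2$, where the fermionic monomials are taken to be orthonormal. For $y$ equal to the $c$-th unit vector of the normal frame,
$$A_0=\beta_{cc'}\psi^{c'}\sum_{j\neq c,c'}\nu_j+\bpsi_c\left(b-\beta_{cc'}\psi^c\psi^{c'}\right),\qquad|A_0|^2=(n-3)M_c+\tfrac12\tr M .$$
By $U(n)$ covariance this fixes $|A_0|^2$ for all $y$.

Thus the whole effect of quantization is to replace \p{s0} by
\be\label{s1}
s(u)=(y\,ww^\dagger x)+\frac{\hbar^2}4\left[\Big(k+\tfrac12\tr M\Big)(xy)+(n-3)(yMx)+|\iota\Phi|^2\right].
\ee
The argument given after \p{s0} still applies. So the closure conditions, and with them the list of models, are unchanged.

For $n=2$ the matrix $M$ is scalar, for $n=3$ the term $(yMx)$ drops out, and for $n\geq5$ the whole correction vanishes. In these cases there is no anomaly. For $n=4$ one has $|\iota\Phi|^2=|\varphi|^2(xy)$. The correction to $Z$ is then $\frac14\hbar^2(yM_0x)$, which vanishes for the two known geometries. For the family \p{g8}, the two quartets of supercharges have Hamiltonians $H_1$ and $H_2$ with
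\be\label{anom}
H_1-H_2=\kappa\left(m^2+\frac{\hbar^2}4\right)>0 .
\ee
Since $m$ is real, no choice of Hermitian operators of the form \p{ans} removes this central charge. These statements are local. Globally, the magnetic flux must also satisfy the usual quantization condition.

\subsubsection*{Landau problem}
Let $\Sigma$ be closed and $N\geq6$. We have seen that $k\geq0$, so $\Sigma$ is either a flat torus or topologically a sphere. In the second case $N\leq8$ and the metric must be round.

Indeed, for $N=6$ the integral of \p{curv} shows that the curve in $\mathbb{CP}^3$ has degree one. It is thus a line $(1,z,0,0)$, up to a rotation, and $\log(g/\rho(z))$ is harmonic, hence constant.

For $N=8$, the case $b=0$ is impossible because the sphere has no nonzero holomorphic cubic differential. Equation \p{jac} is impossible at a minimum of $\gamma>0$. In \p{g8} the map $\lambda_1$ has no critical points, so its degree is one. The degree of $\lambda_2$ is smaller, so $\lambda_2$ is constant. We are left with $\lambda_1=z$, $\varphi=0$ and $\kappa g=(1+z\bz)^{-2}$.

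This model can also be written down directly, which provides an independent check of \p{anom}. Put $\kappa=\hbar=1$. The forms on the unit sphere carry the four usual K\"ahler supercharges $q_r$. They commute with the rotation generators $\vec J$ and square to the Hodge Laplacian, which equals $\vec J^{\,2}$. Let $\vec\tau$ be the Pauli matrices, $\omega_r=(1,i\vec\tau)$, and ${\cal D}=m+i(\vec J\cdot\vec\tau+\frac12)$. Define
\be\label{sph}
Q_r=\begin{pmatrix}0&{\cal D}^\dagger\omega_r^\dagger\\ \omega_r{\cal D}&0\end{pmatrix},\qquad Q_{4+r}=\begin{pmatrix}q_r&0\\0&-q_r\end{pmatrix},\qquad r=1,\dots,4 .
\ee
The first quartet is the known $su(2)\oplus u(1)$ realization of $N=4$ supersymmetry \cite{sstv}, built on the cubic Dirac operator of \cite{kostant}. The two quartets anticommute, because $q_r$ commutes with $\vec J$. Moreover, $(\vec J\cdot\vec\tau+\frac12)^2=\vec J^{\,2}+\frac14$. Hence
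$$H_1=(j+\tfrac12)^2+m^2,\qquad H_2=j(j+1),\qquad j=0,1,2,\dots,$$
in agreement with \p{anom}.

The Landau problem of \cite{bbkno} corresponds to $g=(1+z\bz)^{-2}$, $\lambda=z$ and $F'=B_0/2+ic_0$. Its potential $V=B_0^2/4+c_0^2$ is constant, so it extends to $N=6$ with this central charge. To see this explicitly, replace the forms in \p{sph} by spinors in the field of a monopole with flux number $B_0$. Replace the $q_r$ by the two Dirac supercharges, which square to $\vec J^{\,2}+\frac14-B_0^2/4$, and put $m=c_0$. Then $H_1-H_2=V$, as it should be. By the classification, $N=6$ is the maximum for any nonzero magnetic field, and $N=4$ is the maximum without central charges.

\subsubsection*{Conclusion}
We have determined all classical and quantum systems on a surface with $N\geq4$ supercharges of the form \p{ans}. Each of them obeys a nonlinear chirality constraint, given by a holomorphic curve in $SO(N)/U(N/2)$. For $N=4$ the metric is independent of this curve, and one recovers the NCS mechanics. For $N=6$ and $N=8$ the curve restricts the metric, and this leads to the new geometries
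$$g=\Big(\sum_{r=0}^3|f_r|^2\Big)^{-2},\qquad g=\frac1\kappa\left[\frac{|\lambda_1'|^2}{(1+|\lambda_1|^2)^2}-\frac{|\lambda_2'|^2}{(1+|\lambda_2|^2)^2}\right].$$
The second one unifies the previously known $N=8$ models and includes the round sphere. Its $N=8$ Poincar\'e superalgebra holds classically but is centrally extended after quantization.

Our construction is Hamiltonian, and we have not given off-shell superfield actions for the new models. The no-go statements concern the minimal number of fermions and supercharges of the form \p{ans}. They say nothing about additional fermions or isospin variables. It would be interesting to find the analog of \p{g8} for $2n$-dimensional targets, which should be a nonlinear version of special K\"ahler geometry.

\begin{thebibliography}{99}
\bibitem{ikl} E.~Ivanov, S.~Krivonos, O.~Lechtenfeld, Class. Quant. Grav. {\bf 21} (2004) 1031, hep-th/0310299.
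\bibitem{bbkno} S.~Bellucci, A.~Beylin, S.~Krivonos, A.~Nersessian, E.~Orazi, Phys. Lett. {\bf B616} (2005) 228, hep-th/0503244.
\bibitem{bn} S.~Bellucci, A.~Nersessian, Phys. Rev. {\bf D73} (2006) 107701, hep-th/0512165.
\bibitem{di} F.~Delduc, E.~Ivanov, {\it The common origin of linear and nonlinear chiral multiplets in $N=4$ mechanics}, arXiv:0706.0706.
\bibitem{bkn} S.~Bellucci, S.~Krivonos, A.~Nersessian, Phys. Lett. {\bf B605} (2005) 181, hep-th/0410029.
\bibitem{bksh} S.~Bellucci, S.~Krivonos, A.~Shcherbakov, Phys. Lett. {\bf B612} (2005) 283, hep-th/0502245.
\bibitem{kns} S.~Krivonos, A.~Nersessian, H.~Shmavonyan, {\it Geometry and integrability in $N=8$ supersymmetric mechanics}, arXiv:1908.06490.
\bibitem{bbks} S.~Bellucci, A.~Beylin, S.~Krivonos, A.~Shcherbakov, Phys. Lett. {\bf B633} (2006) 382, hep-th/0511054.
\bibitem{bkks} S.~Bellucci, N.~Kozyrev, S.~Krivonos, A.~Sutulin, {\it $N=4$ chiral supermultiplet interacting with a magnetic field}, arXiv:1112.0763.
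\bibitem{inss} E.~Ivanov, A.~Nersessian, S.~Sidorov, H.~Shmavonyan, {\it Symmetries of deformed supersymmetric mechanics on K\"ahler manifolds}, arXiv:1911.06290.
\bibitem{bksu} S.~Bellucci, S.~Krivonos, A.~Sutulin, {\it $N=8$ supersymmetric mechanics on the sphere $S^3$}, arXiv:0706.3466.
\bibitem{ax} A.~Alekseev, P.~Xu, {\it Derived brackets and Courant algebroids}, unpublished manuscript.
\bibitem{freed} D.~S.~Freed, Commun. Math. Phys. {\bf 203} (1999) 31.
\bibitem{smilga} A.~V.~Smilga, Nucl. Phys. {\bf B292} (1987) 363.
\bibitem{sstv} P.~Spindel, A.~Sevrin, W.~Troost, A.~Van Proeyen, Nucl. Phys. {\bf B308} (1988) 662.
\bibitem{kostant} B.~Kostant, Duke Math. J. {\bf 100} (1999) 447.
\end{thebibliography}

\end{document}
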